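\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\can}{\mathrm{can}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity in collapsed Calabi--Yau limits]{Geodesic convexity in collapsed limits of Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base of a Calabi--Yau fibration carries a twisted K\"ahler--Einstein metric, which is the limit of collapsing Ricci-flat metrics, or of the K\"ahler--Ricci flow, on the total space. Its regular set is known to be almost convex, and we consider whether it is convex. Our main result is that the smooth points of the base whose fibers have at worst canonical singularities form a geodesically convex set. We deduce that the regular set is convex for all abelian fibrations, including Lagrangian fibrations of hyperk\"ahler manifolds, and for all fibered Calabi--Yau threefolds. In every dimension at least four we give a fibration for which it is not.
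\end{abstract}

\maketitle

\section{Introduction}

This paper concerns shortest paths in the metric space that appears when a Calabi--Yau fibration collapses to its base. Let $X$ be a projective manifold of dimension $n$, and let $f:X\to Y$ be a surjective morphism with connected fibers onto a normal projective variety of dimension $m$, where $0<m<n$. Set $k=n-m$. We assume that
\[
K_X\sim_{\mathbb Q}\lambda f^*L,\qquad \lambda\in\{0,1\},
\]
for an ample $\mathbb Q$-line bundle $L$ on $Y$. Thus either $c_1(X)=0$, or $K_X$ is semiample and $Y$ is the canonical model. Write $Y^\circ$ for the set of smooth points of $Y$ over which $f$ is a submersion, and $\Delta=Y\setminus Y^\circ$ for the discriminant. Song and Tian \cite{ST12} constructed a K\"ahler current in $c_1(L)$ which restricts on $Y^\circ$ to a smooth metric $\omega$ with
\begin{equation}\label{tke}
\Ric(\omega)=-\lambda\omega+\omega_{\WP}.
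\end{equation}
Here $\omega_{\WP}\ge0$ is the Weil--Petersson form of the fibers $X_y$.

A good deal is now known about the completion of $(Y^\circ,\omega)$. Fix a very ample line bundle $A$ on $X$. When $\lambda=0$, the Ricci-flat metrics $\omega_t\in f^*c_1(L)+tc_1(A)$ converge to this completion in the Gromov--Hausdorff sense as $t\to0$, by work of Song, Tian and Zhang \cite{STZ19}. When $\lambda=1$, Lee, Tosatti and Zhang \cite{LTZ26} have shown that it is the limit of the normalized K\"ahler--Ricci flow. Sz\'ekelyhidi \cite{Sz25} proved in both cases that it is homeomorphic to $Y$. We denote it by $(Y,d)$.

A central step in \cite{STZ19} is that $Y^\circ$ is \emph{almost convex}: two of its points can be joined in $Y^\circ$ by a path which is minimizing up to an arbitrarily small error. For noncollapsed limits of Einstein manifolds one can do better, since Colding and Naber \cite{CN12} proved that the regular set is convex. Datar \cite{Da14} obtained the same conclusion for conical K\"ahler--Einstein metrics. These results leave open whether $Y^\circ$ is convex, that is, whether a shortest path between two smooth fibers can be forced through a singular one.

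The answer depends on the singularities of the fibers. Let $Y^{\can}$ be the set of smooth points $y\in Y$ for which the scheme-theoretic fiber $X_y$ is a normal variety of dimension $k$ with canonical singularities. This is an open set containing $Y^\circ$. There are two main results.

\begin{theorem}\label{main}
Let $\gamma:[0,\ell]\to (Y,d)$ be a minimizing geodesic which meets $Y^{\can}$. Then $\gamma(s)\in Y^{\can}$ for all $0<s<\ell$. In particular, $Y^{\can}$ is geodesically convex.
\end{theorem}

The second result describes what this means for the regular set.

\begin{theorem}\label{second}
\begin{enumerate}[(i)]
\item Suppose that the smooth fibers of $f$ are abelian varieties, or that $K_X$ is trivial and $n\le3$. Then a minimizing geodesic which meets $Y^\circ$ has its interior in $Y^\circ$. In particular, any two points of $Y^\circ$ are joined by a smooth minimizing geodesic of $\omega$.
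\item For every $n\ge4$ there are a fibration $f:X\to\PP^1$, with $\dim X=n$ and $K_X$ trivial, and two points of $Y^\circ$ such that every minimizing geodesic between them meets $\Delta$.
\end{enumerate}
\end{theorem}

Part (i) covers all elliptic fibrations. It also covers all Lagrangian fibrations of projective hyperk\"ahler manifolds, for which $\omega$ is a special K\"ahler metric \cite{GTZ16}. Part (ii) shows that $Y^{\can}$ cannot be replaced by $Y^\circ$ in Theorem~\ref{main}. Both theorems have a consequence for the collapsing metrics themselves.

\begin{corollary}\label{ricciflat}
Let $\lambda=0$ and let $K\subset Y^{\can}$ be compact. There is a compact set $K'\subset Y^{\can}$ such that, for all small $t$, every minimizing geodesic of $(X,\omega_t)$ with endpoints in $f^{-1}(K)$ lies in $f^{-1}(K')$. Under the hypotheses of Theorem~\ref{second}(i), the same holds with $Y^\circ$ in place of $Y^{\can}$.
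\end{corollary}

For abelian fibrations, these geodesics therefore stay in the region where $\omega_t$ collapses with bounded curvature \cite{GTZ13}.

\begin{remark}
The argument of \cite{CN12} works with tangent cones, and tangent cones do not detect $\Delta$. Near a nodal fiber of an elliptic K3 surface, for instance, $\omega$ is modelled on $-\log|z|\,|dz|^2$ \cite{GW00}, whose tangent cone at the origin is the flat plane. The tangent cone is also flat at the nodal fibers in Theorem~\ref{second}(ii). Geodesics avoid the first kind of point and cross the second.
\end{remark}

What distinguishes the two cases is the Ricci curvature. By \eqref{tke} and the second variation formula, the Weil--Petersson energy of the interior of a minimizing geodesic in $Y^\circ$ is bounded. We convert this into a bound for the diameters of the Ricci-flat fibers. Tangent cones supply a second piece of information, namely that a certain Lelong number vanishes along the geodesic. We then show that these two properties together force the fiber to be canonical.

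Several ingredients have precedents. For one-parameter degenerations, the relations between finite Weil--Petersson distance, bounded diameter and canonical models are due to Wang \cite{Wa97}, Rong and Zhang \cite{RZ11}, Tosatti \cite{To15} and Takayama \cite{Ta15}; see also \cite{Zh16}. Those statements allow a birational modification of the family, whereas we need a conclusion about the given fiber over a base of any dimension. The link between Euclidean tangent cones and vanishing Lelong numbers was found by Liu and Sz\'ekelyhidi \cite{LS22} for noncollapsed limits of polarized manifolds. Yang Li \cite{Li23} has studied the collapse near canonical fibers when the base is a curve.

In \S2 we collect the facts about $(Y,d)$ that we use. Fiber diameters along geodesics are estimated in \S3, and points with Euclidean tangent cones are studied in \S4. The criterion for a fiber to be canonical is proved in \S5. We examine geodesics near canonical singular fibers in \S6, and assemble the proofs in \S7.

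\section{Preliminaries on the limit space}

We first recall the structure of $(Y,d)$ and fix notation. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{The metric on the base}
Let $\omega_Y$ be the restriction to $Y$ of a Fubini--Study metric. We call $y\in Y$ a \emph{Euclidean point} if every tangent cone of $(Y,d)$ at $y$ is $\R^{2m}$.

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item \textup{(\cite{ST12,To10})} We have $\omega\ge c\,\omega_Y$ on $Y^\circ$. The measure $\omega^m$ is bounded above and below by constant multiples of the push-forward of a smooth volume form on $X$.
\item \textup{(\cite{STZ19,Sz25})} The identity of $Y^\circ$ extends to a homeomorphism from its completion to $Y$. With the volume measure of $\omega$, the completion is a noncollapsed $\mathrm{RCD}(K,2m)$ space for some $K$. The Hausdorff dimension of $\Delta$ is at most $2m-2$.
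\item \textup{(\cite[\S2]{Sz25}, based on \cite{LS22})} If $y$ is a Euclidean point, then $Y$ is smooth at $y$. Moreover, for all small $r$ there are holomorphic charts $F_r:B(y,r)\to\C^m$ with $F_r(y)=0$ and
\[
\sup_{p,q\in B(y,r)}\bigl|\,|F_r(p)-F_r(q)|-d(p,q)\bigr|=o(r)\quad\text{as } r\to0.
\]
\end{enumerate}
\end{theorem}

Part (b) has the following consequences for geodesics.

\begin{proposition}\label{geod}
\begin{enumerate}[(a)]
\item Minimizing geodesics in $(Y,d)$ do not branch.
\item If $\gamma:[0,\ell]\to Y$ is minimizing, the set of $s$ for which $\gamma(s)$ is a Euclidean point is closed in $(0,\ell)$.
\item Each $p\in Y^\circ$ is joined to almost every $q\in Y^\circ$ by a minimizing geodesic contained in $Y^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Deng \cite{De25}, extending \cite{CN12}, proved (a) for all $\mathrm{RCD}(K,N)$ spaces. He also proved that the pointed Gromov--Hausdorff distance between $B(\gamma(s),r)$ and $B(\gamma(s'),r)$ is at most $Cr|s-s'|^\alpha$. Here $\alpha>0$, the radius $r$ is small, and $s,s'$ lie in a compact subset of $(0,\ell)$. This gives (b). Part (c) holds for the complement of any closed set of vanishing $(2m-1)$-dimensional Hausdorff measure; see \cite[\S3]{CC00} and \cite[Appendix A]{KM21}.
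\end{proof}

\subsection{The volume density}
Let $y$ be a smooth point of $Y$. On a small Zariski neighborhood $U$ of $y$, choose regular functions $z=(z_1,\dots,z_m)$ which are coordinates centered at $y$. For a suitable $N$, choose also a nowhere vanishing algebraic section $\Omega$ of $K_X^N$ over $f^{-1}(U)$. Then $\mu=|\Omega|^{2/N}$ is a smooth volume form. Where $f$ is a submersion,
\[
\Omega_p=\Omega/(f^*dz_1\wedge\dots\wedge f^*dz_m)^N
\]
is a pluricanonical form on $X_p$. Define
\begin{equation}\label{phi}
e^{-\phi(p)}=\int_{X_p}|\Omega_p|^{2/N},\qquad p\in U\cap Y^\circ .
\end{equation}
We normalize Lebesgue measure $dV$ in the coordinates $z$ so that $f_*\mu=e^{-\phi}dV$. Then $\omega_{\WP}=\ddb\phi$, and Theorem~\ref{known}(a) gives
\begin{equation}\label{density}
c\,e^{-\phi}dV\le\omega^m\le C\,e^{-\phi}dV
\end{equation}
near $y$. When $\lambda=0$ we take $\Omega$ to be global, and $\omega^m$ is a constant multiple of $e^{-\phi}dV$.

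Since $\omega\ge c\,\omega_Y$, the function $\phi$ is bounded above near $y$. It therefore extends plurisubharmonically across $\Delta$. Its Lelong number $\nu(\phi,y)$ is the supremum of those $\nu\ge0$ for which $\phi\le\nu\log|z|+O(1)$. Skoda's theorem \cite{Sk72} implies that
\begin{equation}\label{skoda}
\nu(\phi,y)=0\ \Longrightarrow\ e^{-a\phi}\text{ is integrable near $y$ for every }a>0 .
\end{equation}

For $p\in Y^\circ$, let $g_p$ be the Ricci-flat K\"ahler metric on $X_p$ in the class $c_1(A)$, and put
\[
D(p)=\operatorname{diam}(X_p,g_p).
\]
The volume of $g_p$ does not depend on $p$. Its normalized volume measure is $e^{\phi(p)}|\Omega_p|^{2/N}$.

\subsection{Canonical fibers}
If $y$ is a smooth point and $\dim X_y=k$, then $f$ is flat over a neighborhood of $y$, and the fibers there are local complete intersections. For such varieties, canonical singularities are the same as rational singularities. By Elkik's theorem \cite{El78}, the set $Y^{\can}$ is open.

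A flat morphism of smooth varieties whose fibers have rational singularities pushes smooth compactly supported measures forward to measures with continuous density. This was proved by Aizenbud and Avni \cite{AA16} over $p$-adic fields, and by Reiser \cite{Re18} over $\R$, hence over $\C$ by restriction of scalars. In our notation it gives
\begin{equation}\label{frs}
y\in Y^{\can}\ \Longrightarrow\ \phi\text{ is bounded near }y .
\end{equation}

\section{Fiber diameters along geodesics}

The aim of this section is to control $D$ along a minimizing geodesic. The geodesic may run inside $\Delta$, where $D$ is not defined, so we begin by approximating it.

\begin{proposition}\label{approx}
Let $\gamma:[0,\ell]\to Y$ be a unit speed minimizing geodesic and $J\subset(0,\ell)$ a compact interval. There are geodesics $\sigma_j:J\to Y^\circ$, with speeds tending to $1$, which converge uniformly to $\gamma|_J$ and satisfy
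\[
\sup_j\int_J|\dot\sigma_j|_{\WP}^2\,ds<\infty .
\]
\end{proposition}

\begin{proof}
Choose $0<\alpha<\beta<\ell$ with $J\subset(\alpha,\beta)$. By Proposition~\ref{geod}(c) there are constant speed minimizing geodesics $\sigma_j:[\alpha,\beta]\to Y^\circ$ whose endpoints converge to $\gamma(\alpha)$ and $\gamma(\beta)$. Any subsequential limit, preceded by $\gamma|_{[0,\alpha]}$, is a minimizing geodesic. Since geodesics do not branch, the limit is $\gamma|_{[\alpha,\beta]}$. Hence $\sigma_j\to\gamma$ uniformly, and the speeds tend to $1$.

Let $\chi\in C_c^\infty(\alpha,\beta)$ equal $1$ on $J$. Apply the second variation formula for $\sigma_j$ to the fields $\chi e_i$, where the $e_i$ form a parallel orthonormal frame normal to $\sigma_j$. This gives
\[
\int\chi^2\Ric(\dot\sigma_j,\dot\sigma_j)\,ds\le(2m-1)\int\dot\chi^2\,ds .
\]
By \eqref{tke}, $\Ric(\dot\sigma_j,\dot\sigma_j)=|\dot\sigma_j|^2_{\WP}-\lambda|\dot\sigma_j|^2$, and the bound follows.
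\end{proof}

We next compare diameters at the two ends of a path. For this we put the variation of the fiber metric into harmonic gauge, where its $L^2$ norm is the Weil--Petersson norm.

\begin{lemma}\label{diam}
If $\sigma:[s_0,s_1]\to Y^\circ$ is a smooth path of Weil--Petersson length $\Lambda$, then
\[
D(\sigma(s_1))\le Ce^{C\Lambda}D(\sigma(s_0)),
\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $\omega_{\mathrm{SF}}$ be the semi-Ricci-flat form on $f^{-1}(Y^\circ)$. This is a closed $(1,1)$-form which restricts on each $X_p$ to the K\"ahler form of $g_p$. Lift vectors on the base to vector fields which are $\omega_{\mathrm{SF}}$-orthogonal to the fibers. Transport along these lifts preserves the fiberwise K\"ahler forms, because $\omega_{\mathrm{SF}}$ is closed. The variation of the complex structure along a lift is the harmonic Kodaira--Spencer form, and its mean square is a dimensional multiple of $\omega_{\WP}$; see \cite{Ti87,BCS20}.

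We thus obtain Ricci-flat metrics $g_s\cong g_{\sigma(s)}$ on a fixed closed manifold $M$ of real dimension $2k$. They have a common normalized volume measure $\rho$, and
\begin{equation}\label{l2}
\int_M|\partial_sg_s|^2\,d\rho=c_k|\dot\sigma(s)|_{\WP}^2 .
\end{equation}
Write $d_s$ and $D_s$ for the distance and diameter of $g_s$, and consider the mean distance
\[
P(s)=\int_{M\times M}d_s(x,x')\,d\rho(x)\,d\rho(x').
\]
By Bishop--Gromov, every ball of radius $D_s/4$ has measure at least $4^{-2k}$. Centering two such balls at points which realize the diameter, we find that
\begin{equation}\label{PD}
4^{-4k}D_s\le P(s)\le D_s .
\end{equation}

The function $P$ is Lipschitz. For almost every pair $(x,x')$ there is a unique $g_s$-minimizing geodesic $\zeta_{x,x'}$ between them. Measuring its length in $g_{s+\epsilon}$ gives
\[
d_{s+\epsilon}(x,x')\le d_s(x,x')+\tfrac12|\epsilon|\int_{\zeta_{x,x'}}|\partial_sg_s|+O(\epsilon^2),
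\]
uniformly in $x,x'$ and for either sign of $\epsilon$. Now integrate over $M\times M$. The segment inequality \cite[Theorem 2.11]{CC96} for $\Ric\ge0$ shows that, for almost every $s$,
\[
|P'(s)|\le C\,D_s\int_M|\partial_sg_s|\,d\rho .
\]
By \eqref{l2} and \eqref{PD}, we conclude that $|(\log P)'|\le C|\dot\sigma|_{\WP}$. Integrating and using \eqref{PD} once more proves the lemma.
\end{proof}

\section{Euclidean points}

We now relate Euclidean points to the function $\phi$, in both directions.

\begin{proposition}\label{canpoint}
Every $y\in Y^{\can}$ is a Euclidean point, and has a neighborhood on whose intersection with $Y^\circ$ the function $D$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{density} and \eqref{frs}, $\omega^m\le C\,dV$ near $y$. Together with $\omega\ge c\,\omega_Y$, this shows that $\omega$ is uniformly equivalent to the Euclidean metric there. Since $\Delta$ has real codimension at least two, $z$ is a bi-Lipschitz chart for $d$. The real and imaginary parts of the $z_i$ are Lipschitz, and harmonic on $Y^\circ$. They are harmonic across $\Delta$ as well, because $\Delta$ has vanishing $(2m-1)$-dimensional measure.

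Any tangent cone at $y$ is a metric cone \cite{DG18}. After passing to a subsequence, the rescalings of $z$ converge to a bi-Lipschitz map $v$ from this cone to $\R^{2m}$. This map vanishes at the vertex and has harmonic components \cite{AH18}. The components are linearly independent, since the cone has Hausdorff dimension $2m$.

We have $|v|\le Cr$ for all values of the radial variable $r$. Separation of variables therefore shows that $v$ is homogeneous of degree one. Hence $2m-1$ is an eigenvalue of the cross-section with multiplicity at least $2m$. By Ketterer's Obata theorem \cite{Ke15}, the cross-section is the round sphere. Thus $y$ is a Euclidean point.

For the diameter bound we follow Rong and Zhang \cite{RZ11}. Near a smooth point of $X_y$, choose coordinates in which $f$ is the projection $U'\times\mathbb B\to U'$, with $\mathbb B\subset\C^k$ a ball. Let $p\in U'\cap Y^\circ$. The K\"ahler form of $g_p$ lies in a fixed class, so the Euclidean trace of $g_p$ has uniformly bounded integral over $\mathbb B$. Consequently the $g_p$-length of the straight segment between two points of $\mathbb B$ is bounded on average.

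It follows that there are $x\in\mathbb B$ and a constant $R$, independent of $p$, such that the $g_p$-ball $B(x,R)$ contains half of $\mathbb B$ in Lebesgue measure. Since $\phi$ is bounded below, the normalized volume of this ball is at least a fixed $v_0>0$.

Suppose that $x'\in X_p$ has distance $r>R$ from $x$. Then $B(x,R)$ lies in the annulus $B(x',r+R)\setminus B(x',r-R)$, and Bishop--Gromov gives
\[
v_0\le1-\Bigl(\frac{r-R}{r+R}\Bigr)^{2k}\le\frac{4kR}{r}.
\]
This bounds $r$, and hence $D(p)$.
\end{proof}

The function $\phi$ need not be bounded near a Euclidean point, as the nodal elliptic curve shows. Its singularity is nevertheless mild.

\begin{proposition}\label{lelong}
If $y$ is a Euclidean point, then $Y$ is smooth at $y$ and $\nu(\phi,y)=0$.
\end{proposition}

\begin{proof}
Smoothness is part of Theorem~\ref{known}(c). Put $r_j=2^{-j}$ and let $F_j=F_{r_j}$ be the charts given there.

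For large $j$, the image of $F_j$ contains the ball $\mathbb B_j=\{|w|<r_j/2\}$. Indeed, its intersection with $\mathbb B_j$ is open and nonempty. It is also closed in $\mathbb B_j$, because $F_j^{-1}(\mathbb B_j)$ lies in the compact ball $\overline B(y,3r_j/4)$. Let $G_j:\mathbb B_j\to B(y,r_j)$ be the inverse of $F_j$.

The holomorphic map $T_j=F_j\circ G_{j+1}$ fixes the origin and changes distances by $o(r_j)$. Rescale its source and target by $r_j^{-1}$. By Montel's theorem the rescaled maps subconverge, and every limit is a holomorphic isometry fixing $0$. Hence $|\det T_j'(0)|\to1$. Set
\[
\delta_j=|\det(z\circ G_j)'(0)|^2>0 .
\]
Since $G_{j+1}=G_j\circ T_j$ near $0$, we have $\delta_{j+1}/\delta_j\to1$. Thus $\delta_j\ge c_\epsilon r_j^\epsilon$ for every $\epsilon>0$. The sub-mean value inequality now gives
\[
\int_{B(y,r_j)}dV\ge c\int_{\mathbb B_j}|\det(z\circ G_j)'|^2\ge c\,\delta_jr_j^{2m}\ge c_\epsilon r_j^{2m+\epsilon}.
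\]

Suppose that $\phi\le\nu\log|z|+O(1)$ with $\nu\ge0$. As $\omega\ge c\,\omega_Y$, we have $|z|\le Cr_j$ on $B(y,r_j)$. Bishop's inequality and \eqref{density} yield
\[
Cr_j^{2m}\ge\vol B(y,r_j)\ge c\int_{B(y,r_j)}e^{-\phi}dV\ge c_\epsilon r_j^{2m+\epsilon-\nu}.
\]
Therefore $\nu\le\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{A criterion for canonical fibers}

This section is devoted to the following statement.

\begin{proposition}\label{criterion}
Let $y$ be a smooth point of $Y$ with $\nu(\phi,y)=0$. Suppose that there are points $y_j\in Y^\circ$ with $y_j\to y$ and $\sup_jD(y_j)<\infty$. Then $y\in Y^{\can}$.
\end{proposition}

By an \emph{arc at $y$} we mean a holomorphic map $\kappa$ from a disk to $Y$, with $\kappa(0)=y$ and $\kappa(\tau)\in Y^\circ$ for $\tau\neq0$. We first use the diameter bound to find an arc along which $\phi$ has at worst a logarithmic pole. We then exclude the pole, and finally examine the fiber.

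\subsection{Choice of an arc}
We use the compactness theorem of Donaldson and Sun \cite[Theorem 1.2 and \S4]{DS14}. Consider a sequence of polarized Ricci-flat K\"ahler manifolds with fixed dimension and volume and with bounded diameter. The theorem states that a fixed power of the polarization embeds them in projective space so that a subsequence converges, as cycles, to a normal variety $W$ with log terminal singularities. The last property is stated in \cite{DS14} for trivial canonical bundle. When the canonical bundle is torsion, the same proof applies to a parallel pluricanonical form.

\begin{lemma}\label{arc}
If $y_j\to y$ with $D(y_j)$ bounded, then there are an arc $\kappa$ at $y$ and a number $a\in\mathbb Q$ such that
\[
\phi(\kappa(\tau))=a\log|\tau|+O(1)\quad\text{as }\tau\to0 .
\]
\end{lemma}

\begin{proof}
Apply the theorem just quoted to the fibers $X_{y_j}$, and let $A^b$ be the power of $A$ which it provides. By Kodaira vanishing, the spaces $H^0(X_p,A^b)$ form an algebraic vector bundle over $U\cap Y^\circ$. Let $\mathcal P$ be its frame bundle. A frame at $p$ embeds $X_p$ in projective space, so there is a morphism
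\[
\Psi:\mathcal P\to U\times\mathrm{Hilb}.
\]
After passing to a subsequence, the embedded fibers converge in the Hilbert scheme to a subscheme $W'$ whose cycle is $W$. Thus $(y,[W'])$ lies in the closure of the image of $\Psi$.

There are consequently a smooth algebraic curve $S$, a point $0\in S$, and a morphism $S\setminus\{0\}\to\mathcal P$ whose composition with $\Psi$ extends over $0$ with value $(y,[W'])$. Let $\tau$ be a local parameter at $0$. The first component of the extension is our arc $\kappa$. The second defines a flat projective family $\mathcal W\to S$, with fiber $X_{\kappa(\tau)}$ for $\tau\ne0$.

The central fiber $W'$ is generically reduced and has normal support. By Hironaka's lemma \cite[III.9.12]{Ha77}, it equals $W$, and $\mathcal W$ is normal.

The forms $\Omega_{\kappa(\tau)}$ trivialize $NK_{\mathcal W/S}$ away from the prime divisor $W=\{\tau=0\}$. Hence, for some integer $e$, the form $\Theta=\tau^e\Omega_{\kappa(\tau)}$ trivializes $NK_{\mathcal W/S}$ near $W$. Since $W$ is log terminal, the pair $(\mathcal W,W)$ is purely log terminal by inversion of adjunction \cite[Theorem 5.50]{KM98}.

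On a log resolution, therefore, $\Theta\otimes(d\tau/\tau)^N$ has a pole of order $N$ along the strict transform of $W$. Along every other divisor any pole has smaller order. In this situation the fiber integrals $\int|\Theta_\tau|^{2/N}$ have a finite positive limit as $\tau\to0$; see \cite[Theorem A]{BJ17}. By \eqref{phi}, the lemma holds with $a=2e/N$.
\end{proof}

\subsection{Exclusion of the pole}
A plurisubharmonic function with zero Lelong number can have a logarithmic pole along a particular curve. A polynomial gradient bound rules this out for $\phi$.

\begin{lemma}\label{nopole}
Suppose that $\nu(\phi,y)=0$. If $\kappa$ is an arc at $y$ with $\phi(\kappa(\tau))\le a\log|\tau|+O(1)$, then $a\le0$.
\end{lemma}

\begin{proof}
Choose a holomorphic function $h$ near $y$ which vanishes on $\Delta$ and satisfies $h\circ\kappa\not\equiv0$. Fix a K\"ahler metric on $X$, and let $Q=\det(df\,df^*)$, computed in the coordinates $z$. The critical locus of $f$ is contained in $\{h\circ f=0\}$. By the Nullstellensatz and the properness of $f$, we have $Q\ge c|h\circ f|^{M_0}$ near $X_y$, for some $M_0$.

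Let $v$ be a constant unit vector field in the coordinates $z$, and let $V$ be its lift orthogonal to the fibers. Then $QV$ extends smoothly across the critical locus, so $|\operatorname{div}_\mu V|\le CQ^{-2}$. Over $Y^\circ$,
\[
v(e^{-\phi})\,dV=f_*\bigl((\operatorname{div}_\mu V)\,\mu\bigr).
\]
It follows that $|d\phi|\le C|h|^{-2M_0}$ wherever $h\ne0$.

Now $|h(\kappa(\tau))|$ is bounded below by a power of $|\tau|$. We can therefore choose $M$ so large that, for small $\tau\ne0$, the function $\phi$ oscillates by at most $1$ on the Euclidean ball $E_\tau$ with center $\kappa(\tau)$ and radius $|\tau|^M$. For any $b>0$ we obtain
\[
\int_{E_\tau}e^{-b\phi}dV\ge c\,|\tau|^{2mM-ab}.
\]
If $a>0$ and $b$ is large, the right side tends to infinity as $\tau\to0$. Since $E_\tau$ shrinks to $y$, this contradicts \eqref{skoda}.
\end{proof}

\subsection{The limiting fiber}

\begin{proof}[Proof of Proposition~\ref{criterion}]
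By Lemmas~\ref{arc} and \ref{nopole}, there is an arc at $y$ such that
\begin{equation}\label{mass}
\limsup_{\tau\to0}\int_{X_{\kappa(\tau)}}|\Omega_{\kappa(\tau)}|^{2/N}<\infty .
\end{equation}

We first show that $f$ is a submersion at a general point of each irreducible component $Z$ of $X_y$. By \eqref{skoda} and H\"older's inequality,
\begin{equation}\label{tube}
\mu\bigl(f^{-1}\{|z|<r\}\bigr)=\int_{|z|<r}e^{-\phi}dV\le Cr^{2m-1/2}
\end{equation}
for small $r$. The codimension of $Z$ is at most $m$. If it were smaller than $m$, then the set in \eqref{tube} would have volume at least $cr^{2m-2}$, since it contains a tube of radius $cr$ about $Z$. So the codimension is $m$.

Suppose that $df$ has rank less than $m$ along $Z$. Near a general point of $Z$ we can then choose coordinates with $Z=\{w_1=\dots=w_m=0\}$ and $\partial f/\partial w_1=0$ on $Z$. In these coordinates
\[
|z\circ f|\le C\bigl(|w_1|^2+|w_2|+\dots+|w_m|\bigr).
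\]
The set in \eqref{tube} would now have volume at least $cr^{2m-1}$, which is again impossible.

Thus $X_y$ is a generically reduced local complete intersection of dimension $k$, and so it is reduced. Its dualizing sheaf $\omega_{X_y}$ is invertible. If $\theta$ is a local generator, then $|\theta|^2$ is comparable to $|\Omega_y|^{2/N}$ on the smooth locus. On compact subsets of that locus the nearby fibers converge smoothly, so \eqref{mass} gives
\[
\int_{X_y^{\mathrm{reg}}}|\Omega_y|^{2/N}<\infty .
\]
Hence $\theta$ is locally square integrable, and extends holomorphically to any resolution of $X_y$.

In particular, $\theta$ is a section of the direct image of the dualizing sheaf of the normalization. That direct image is $\mathfrak c\cdot\omega_{X_y}$, where $\mathfrak c$ is the conductor ideal. Thus $\mathfrak c$ is trivial and $X_y$ is normal. Being connected, it is irreducible. Finally, the holomorphic extension of $\theta$ to a resolution says exactly that its singularities are canonical.
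\end{proof}

\section{Geodesics near canonical fibers}

It remains to understand the set $Y^{\can}\setminus Y^\circ$. We treat in turn abelian fibers, K3 fibers over a curve, and nodal fibers of higher dimension.

\subsection{Abelian fibers}
The following is a standard consequence of Kawamata's characterization of abelian varieties.

\begin{lemma}\label{abelian}
If the smooth fibers of $f$ are abelian varieties, then $Y^{\can}=Y^\circ$.
\end{lemma}

\begin{proof}
Let $y\in Y^{\can}$. By flatness and semicontinuity, $h^1(X_y,\mathcal O)\ge k$. The variety $X_y$ has canonical, hence rational, singularities and torsion canonical bundle. A resolution therefore has Kodaira dimension zero and irregularity at least $k$. By \cite{Ka81}, its Albanese map is birational.

Since the singularities are rational, this map descends to a birational morphism from $X_y$ to an abelian variety. The ramification divisor is effective, contains every exceptional divisor, and represents the torsion class $K_{X_y}$. It is therefore zero. A birational morphism from a normal projective variety to a smooth one, with no exceptional divisors, is an isomorphism. Thus $X_y$ is smooth and $y\in Y^\circ$.
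\end{proof}

\subsection{K3 fibers over a curve}
Here singular canonical fibers do occur, and they lie at finite Weil--Petersson distance. Passing through one nevertheless costs infinite energy.

\begin{lemma}\label{k3}
Suppose that $K_X$ is trivial, $m=1$, and the smooth fibers are K3 surfaces. Then no point $y\in Y^{\can}\setminus Y^\circ$ lies in the interior of a minimizing geodesic.
\end{lemma}

\begin{proof}
Take $N=1$. The surface $X_y$ has a rational double point. There the function $z\circ f$ has a simple singularity. In suitable coordinates it is weighted homogeneous of degree one, with weights summing to $1+1/h$, where $h\ge2$ is the Coxeter number. For some vanishing cycle $\delta$,
\begin{equation}\label{period}
\int_{\delta}\Omega_z=c_\delta z^{1/h}+\text{higher fractional powers of }z,\qquad c_\delta\ne0 .
\end{equation}
This is because the residue of the coordinate volume form is nonzero in the cohomology of the Milnor fiber; see \cite[Chapter 13]{AGV}.

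After a base change $z=u^e$, the family has a simultaneous resolution. The class of $\Omega_z$ then becomes a holomorphic function $w(u)$ on the whole disk, and $[w(u)]$ lies in the period domain of polarized K3 surfaces. The form $\omega_{\WP}$ is the pullback of the K\"ahler metric $-\ddb\log(w\cdot\bar w)$ on that domain.

The quotient $(\delta\cdot w)/(\overline{w(0)}\cdot w)$ is a holomorphic function on the domain near $[w(0)]$. By \eqref{period}, the $z$-derivative of its pullback has size $|z|^{1/h-1}$. Hence
\[
\omega_{\WP}\ge c|z|^{2/h-2}\,i\,dz\wedge d\bar z\ge c|z|^{-1}\omega
\]
near $y$. In the last step we used that $\omega$ is uniformly Euclidean there.

Suppose that $y=\gamma(s_1)$ is an interior point of a minimizing geodesic. Apply Proposition~\ref{approx} to a short interval $J$ centered at $s_1$. By Fatou's lemma,
\[
\liminf_j\int_J|\dot\sigma_j|^2_{\WP}\,ds\ge c\int_J\frac{ds}{|z(\gamma(s))|}\ge c\int_J\frac{ds}{|s-s_1|}=\infty ,
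\]
which is a contradiction.
\end{proof}

\subsection{Nodal fibers of higher dimension}
When $k\ge3$, the metric is regular enough at a node for geodesics to pass through it.

\begin{proposition}\label{node}
Suppose that $K_X$ is trivial, $m=1$ and $k\ge3$. Let $y\in\Delta$ be a point whose fiber has only ordinary double points. Then there are $p_\pm\in Y^\circ$ such that every minimizing geodesic from $p_-$ to $p_+$ passes through $y$.
\end{proposition}

\begin{proof}
Near $y$, the metric is a constant multiple of $e^{-\phi}|dz|^2$. We write it as $e^{2u}|dz|^2$, and claim that $u$ is $C^1$ near $0$ and
\begin{equation}\label{hess}
|\nabla^2u|\le C\,\bigl|\log|z|\bigr|\qquad\text{for small }z\ne0 .
\end{equation}

By the holomorphic Morse lemma, $e^{-\phi}$ is a smooth function plus one term for each node. That term is the density of the push-forward of a smooth compactly supported measure $\chi(x)\,dx$ on $\C^{k+1}$ under $q(x)=\sum x_i^2$. Its Fourier transform is
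\[
I(\xi)=\int_{\C^{k+1}}e^{-i\operatorname{Re}(\bar\xi q(x))}\chi(x)\,dx,\qquad\xi\in\C\cong\R^2 .
\]
The phase is a nondegenerate quadratic form in $2k+2$ real variables. Each $\xi$-derivative multiplies the amplitude by a quadratic form. Stationary phase therefore gives
\[
|\partial^\alpha I(\xi)|\le C_\alpha(1+|\xi|)^{-k-1-|\alpha|}.
\]

Since $k\ge3$, the function $|\xi|\,I(\xi)$ is integrable, so the density is $C^1$. Its second derivatives are Fourier transforms of symbols of order $-2$ on $\R^2$. Cut such a symbol off at $|\xi|\sim|z|^{-1}$. The low frequencies contribute $O(|\log|z||)$, and one integration by parts shows that the high frequencies contribute $O(1)$. As $e^{-\phi}\ge c$, the claim follows.

Write $z=s+iv$. Away from the origin, a graph $v=v(s)$ is a geodesic exactly when
\begin{equation}\label{ode}
v''=(1+v'^2)\,(\partial_vu-v'\,\partial_su).
\end{equation}
The right side is continuous, also at the origin. By Peano's theorem there is a $C^2$ solution $v_0$ with $v_0(0)=v_0'(0)=0$. For small $\epsilon>0$, put
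\[
p_\pm=\pm\epsilon+iv_0(\pm\epsilon).
\]

Suppose that some minimizing geodesic from $p_-$ to $p_+$ avoids the origin. It is then a smooth curve of Euclidean length $O(\epsilon)$, and its Euclidean curvature is at most $\sup|\nabla u|$. Its chord has slope $O(\epsilon)$, so the same is true of all its tangent lines. Hence it is the graph of a solution $v_1$ of \eqref{ode} on $[-\epsilon,\epsilon]$, with $|v_1'|\le1$.

The difference $w=v_1-v_0$ vanishes at $\pm\epsilon$. Every point with first coordinate $s$ satisfies $|z|\ge|s|$. Thus \eqref{hess} and \eqref{ode} give
\[
|w''|\le C|w'|+C\,\bigl|\log|s|\bigr|\,|w|\qquad(s\ne0).
\]
By Rolle's theorem $w'$ has a zero, and clearly $|w|\le\epsilon\sup|w'|$. Therefore
\[
\sup|w'|\le\int_{-\epsilon}^{\epsilon}|w''|\,ds\le C\bigl(\epsilon+\epsilon^2|\log\epsilon|\bigr)\sup|w'| .
\]
For small $\epsilon$ this forces $w\equiv0$. Then $v_1(0)=0$, so the geodesic does pass through the origin.
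\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

We can now combine the results of the preceding sections.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I=\{s\in(0,\ell):\gamma(s)\in Y^{\can}\}$. Since $Y^{\can}$ is open and meets $\gamma$, the set $I$ is open and nonempty. We show that it is closed in $(0,\ell)$. Let $s_1\in(0,\ell)$ be a limit point of $I$, and put $y=\gamma(s_1)$.

The points $\gamma(s)$ with $s\in I$ are Euclidean, by Proposition~\ref{canpoint}. So is $y$, by Proposition~\ref{geod}(b). Proposition~\ref{lelong} shows that $Y$ is smooth at $y$ and that $\nu(\phi,y)=0$.

Choose $s_0\in I$, and apply Proposition~\ref{approx} to an interval $J$ containing $s_0$ and $s_1$. By the Cauchy--Schwarz inequality, the curves $\sigma_j$ have bounded Weil--Petersson length. Since $\sigma_j(s_0)\to\gamma(s_0)\in Y^{\can}$, the diameters $D(\sigma_j(s_0))$ are bounded, by Proposition~\ref{canpoint}. Lemma~\ref{diam} then bounds $D(\sigma_j(s_1))$.

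As $\sigma_j(s_1)\to y$, Proposition~\ref{criterion} applies and gives $y\in Y^{\can}$. Hence $I=(0,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
For abelian fibers, (i) follows from Theorem~\ref{main} and Lemma~\ref{abelian}. If $K_X$ is trivial and $n\le3$, then the smooth fibers are elliptic curves, abelian surfaces or K3 surfaces. In the last case $m=1$, and we use Lemma~\ref{k3} instead. Since $(Y,d)$ is a compact length space, any two points of $Y^\circ$ are joined by a minimizing geodesic. This geodesic lies in $Y^\circ$, and is therefore smooth.

For (ii), let $X\subset\PP^1\times\PP^n$ be a general hypersurface of bidegree $(2,n+1)$, and let $f$ be the projection to $\PP^1$. Then $X$ is smooth of dimension $n$, and $K_X$ is trivial. The fibers are parametrized by a general conic in the space of hypersurfaces of degree $n+1$ in $\PP^n$. This conic meets the discriminant hypersurface, and does so only at points which represent hypersurfaces with one node. Since $k=n-1\ge3$, Proposition~\ref{node} provides the two points.
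\end{proof}

\begin{proof}[Proof of Corollary~\ref{ricciflat}]
Let $d_t$ be the distance function of $\omega_t$. By \cite{STZ19},
\begin{equation}\label{conv}
d_t(x,x')-d(f(x),f(x'))\longrightarrow0\quad\text{as }t\to0,
\end{equation}
locally uniformly for $x,x'\in f^{-1}(Y^\circ)$. We first check that the convergence is uniform on $X\times X$.

The metrics $\omega_t$ have bounded diameter and a common normalized volume measure. By Bishop--Gromov, for each $\epsilon>0$ there is a compact subset of $f^{-1}(Y^\circ)$ which is $\epsilon$-dense for every $d_t$ with $t\le1$. The Schwarz lemma $\omega_t\ge c\,f^*\omega_Y$ of \cite{To10}, together with Theorem~\ref{known}(b), shows that the maps $f:(X,d_t)\to(Y,d)$ are uniformly equicontinuous. These two facts give the uniformity of \eqref{conv}.

If the corollary were false, there would be $t_j\to0$ and minimizing $\omega_{t_j}$-geodesics with endpoints over $K$, containing points $x_j$ such that $f(x_j)\to y\notin Y^{\can}$. We may assume that the images of the endpoints converge to $p,q\in K$. By \eqref{conv},
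\[
d(p,y)+d(y,q)=d(p,q).
\]
Thus $y$ is an interior point of a minimizing geodesic from $p$ to $q$, contrary to Theorem~\ref{main}. The statement for $Y^\circ$ follows in the same way from Theorem~\ref{second}(i).
\end{proof}

\end{document}
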